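\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\K{{\mathbb K}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\U{{\rm U}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\u{{\mathfrak u}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\A{{\sf A}}
\def\n{{\sf n}}
\def\T{{\sf T}}
\def\Loop{{\sf L}}
\def\RL{{\sf RL}}
\def\epsilon{\varepsilon}
\def\tp#1{{}^{t}\!#1}

\title{The master field on the plane, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L\'evy's theorem that the Yang-Mills field on the
plane, with orthogonal, unitary or symplectic structure group, converges on all
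rectifiable loops to the master field as the size $N$ of the group tends to
infinity. We compare two structure groups at a time, by interpolating between
their Brownian motions. The same inequality shows that Wilson loop expectations
form a Cauchy sequence and that the three series of groups have a common limit.

The error bounds are polynomial in the length $\ell$ of the loop, in place of
exponential. The expectation of a Wilson loop is within $\ell^{2}/4N$ of its
limit, and within $\ell^{4}/128N^{2}$ in the unitary case. Its variance is at
most $\ell^{2}/4N^{2}$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

\subsection{The Yang-Mills measure}
Two-dimensional Yang-Mills theory attaches a random element of a compact Lie
group to every path of finite length, which is to be thought of as the parallel
transport of a random connection. Our groups are
\[\U(N,\R)=\SO(N),\qquad \U(N,\C)=\U(N),\qquad \U(N,\H)=\Sp(N).\]
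With $\beta=\dim_{\R}\K$, the Lie algebra of $\U(N,\K)$ carries the scalar
product $\frac{\beta N}{2}\Re\Tr(X^{*}Y)$. This determines a Laplace operator
$\Delta$ and a Brownian motion, with generator $\frac12\Delta$, issued from the
unit element. Its density $p_{s}$ at time $s$ with respect to the Haar measure
is invariant by conjugation and by inversion. We write $\tr$ for the normalised
trace, or for its real part on quaternionic matrices.

A \emph{path} is a Lipschitz curve in $\R^{2}$, up to increasing
reparametrisation. Its length is denoted by $\ell$, and $\Loop_{0}$ is the set
of loops based at the origin. Paths converge if suitable parametrisations of
them converge uniformly and their lengths converge. This is the same as
convergence in $1$-variation \cite[Prop.~1.2.14]{LevySMF}. Concatenation and
inversion are continuous, and the polygons inscribed in a loop converge to it
as the mesh tends to $0$.

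A \emph{graph} is a finite connected graph embedded in $\R^{2}$, with paths as
edges and with $0$ as a vertex. A bounded face $F$ has an area $|F|$ and a
positively oriented boundary loop $\partial F$, defined up to its starting
point.

The Yang-Mills field is the family $(H_{c})=(H^{\K}_{N,c})$ of
$\U(N,\K)$-valued random variables, indexed by paths, whose distribution is
defined by three properties.

\medskip
${\rm YM}_{1}$. One has $H_{c^{-1}}=H_{c}^{-1}$ and
$H_{c_{1}c_{2}}=H_{c_{2}}H_{c_{1}}$ whenever $c_{1}c_{2}$ is defined.

${\rm YM}_{2}$. If $c_{n}\to c$ with fixed endpoints, then
$H_{c_{n}}\to H_{c}$ in probability.

${\rm YM}_{3}$. In any graph, the joint law of the variables attached to the
edges, one orientation being chosen for each, has the density
$\prod_{F}p_{|F|}(H_{\partial F})$ with respect to the product of the Haar
measures. Here $F$ runs over the bounded faces.

\medskip
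This field was constructed in \cite{Driver,GKS,Sengupta} and, in the present
form, in \cite[Thm.~4.3.1]{LevySMF}. We take it as given. The random variable
$\tr(H_{l})$, for $l\in\Loop_{0}$, is called a Wilson loop.

\subsection{Large $N$ limits}
The idea that gauge theories simplify as $N\to\infty$ is due to 't~Hooft
\cite{tHooft}, and Singer \cite{Singer} conjectured a description of the planar
limit in the language of free probability. Building on the case of one Brownian
motion \cite{Biane,Rains}, Xu \cite{Xu} and then Anshelevich and Sengupta
\cite{AS} treated the unitary group on restricted classes of loops.

The general theorem, for the three series of groups and all rectifiable loops,
is due to L\'evy \cite{Levy}. His proof analyses differential systems indexed
by permutations and by Brauer diagrams. It also relies on asymptotic freeness
theorems obtained from the Weingarten calculus, and on the Banchoff-Pohl
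inequality. Other routes have been found since. C\'ebron, Dahlqvist and Gabriel
\cite{CDG} prove a qualitative convergence result for unitary groups, in the
wider setting of L\'evy processes, using braid invariance and a general
extension theorem for multiplicative functions of loops. Dahlqvist
\cite{Dahlqvist} obtains the fluctuations through cumulants of traces. Park,
Pfeffer, Sheffield and Yu \cite{PPSY} expand Wilson loop expectations as sums
over surfaces. The proof given here uses none of these tools.

\subsection{The master field}
For a graph $\G$, let $\RL_{0}(\G)$ be its fundamental group, that is, the free
group of loops in $\G$ based at $0$, modulo erasure of backtracks $ee^{-1}$. A
\emph{lasso} around a bounded face $F$ is a loop
$c\,(\partial F)^{\pm1}c^{-1}$ in $\G$ based at $0$. A \emph{lasso basis} is
any basis $(\lambda_{F})$ of $\RL_{0}(\G)$ made of one lasso around each
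bounded face. Tree-like loops, the continuous analogue of loops which erase to
nothing, are defined in Section \ref{sec:tree}.

The master field is a family $(h_{l})_{l\in\Loop_{0}}$ of unitaries in a
non-commutative probability space $(\mathcal A,\tau)$ with the following
properties.

\medskip
${\rm MF}_{1}$. One has $h_{l_{1}l_{2}}=h_{l_{2}}h_{l_{1}}$, and $h_{l}=1$ if
$l$ is tree-like.

${\rm MF}_{2}$. If $l_{n}\to l$, then $h_{l_{n}}\to h_{l}$ in
$L^{2}(\mathcal A,\tau)$.

${\rm MF}_{3}$. For every lasso basis of every graph, the $h_{\lambda_{F}}$ are
free, and $h_{\lambda_{F}}$ is distributed as a free unitary Brownian motion at
time $|F|$. This means that $\tau(h_{\lambda_{F}}^{\pm n})=\mu_{n}(|F|)$ for
all $n\geq1$, where
\begin{equation}\label{mu}
\mu_{n}(s)=e^{-\frac{ns}{2}}\sum_{k=0}^{n-1}\frac{(-s)^{k}}{k!}\,
n^{k-1}\binom{n}{k+1}.
\end{equation}

The main theorem of \cite{Levy} says that these properties characterise the
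distribution of the master field, and that this distribution is the limit of
the Yang-Mills field. We prove it as Theorem \ref{main}. In the preprint version
of \cite{Levy}, the variance of $\tr(H_{l})$ and the distance from its mean to
$\Phi(l)=\tau(h_{l})$ are bounded by $\ell(l)^{2}e^{\ell(l)^{2}}/N$, with
$N^{2}$ in place of $N$ when $\K=\C$. Theorem \ref{loops} replaces these bounds
by the smaller ones announced in the abstract. The Makeenko-Migdal equations,
which form a separate part of \cite{Levy}, are not discussed here.

\subsection{Brownian motions}
The holonomy of a loop in a graph is a word in independent Brownian motions. To
compare the expected traces of this word for two subgroups $G$ and $G'$ of a
unitary group, we run each Brownian motion on $G$ for a fraction $s$ of its
time and on $G'$ for the rest, and we differentiate in $s$. The derivative
involves only the difference of the two Casimir elements. For
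$\SO(N)\subset\U(N)$ and $\Sp(N)\subset\U(2N)$, this difference contributes a
single term, of size at most $1/N$. For $\U(N)^{m}\subset\U(mN)$, it
contributes a covariance, which is of order $1/N^{2}$. The existence of the
limit, its independence of $\K$ and the rates all follow, before anything is
known about the value of the limit.

The closest earlier argument is that of Collins, Dahlqvist and Kemp \cite{CDK}.
They compare $\U(2N)$ with its subgroup $\U(N)^{2}$ to bound by
$s^{2}n^{4}/N^{2}$ the error on the $n$-th moment of one unitary Brownian
motion at time $s$. The use of a block subgroup is their idea, and the prospect
of adapting their proof to holonomies is raised in \cite{Dahlqvist}.
Interpolations between matrix and free processes are developed in
\cite{Parraud,BCC}, with a view to strong convergence. Our contribution is to
put the comparison in a form which applies at once to all words and all pairs
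of groups, with no cost beyond L\'evy's Amperean area of the word, and to
derive the whole theorem from it.

To bound this area by the length of the loop, we keep L\'evy's choice of a
shortest-path tree in the dual graph. We then conclude by counting crossings
with horizontal and vertical lines, as in the inequality of Loomis and Whitney
\cite{LW}.

\subsection{Structure of the paper}
The first part deals with Brownian motions only. Section \ref{sec:prelim}
contains two computations and Section \ref{sec:words} the convergence of words.
In the second part, Section \ref{sec:graphs} turns loops into words and Section
\ref{sec:mf} proves the main theorem.

\part{Large $N$ limit of Brownian motions}

\section{Brownian motions on matrix groups}\label{sec:prelim}

In this section we realise all our groups as groups of complex matrices,
compute their Casimir elements, and differentiate the trace of a word.

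\subsection{Matrix groups}
By a \emph{matrix group} we mean a closed connected subgroup $G$ of some
$\U(D)$, with a scalar product of the form $c_{G}\Tr(X^{*}Y)$ on its Lie
algebra. We need four examples.
\[\begin{array}{|c|cccc|}
\hline G & \U(N) & \SO(N) & \Sp(N) & \U(N)^{m}\\
\hline D & N & N & 2N & mN\\
c_{G} & N & N/2 & N & N\\ \hline
\end{array}\]
The group $\Sp(N)$ is identified with $\{U\in\U(2N):UJ\,\tp{U}=J\}$, where
$J=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$. This standard
identification turns $\Re\Tr$ into $\frac12\Tr$. It therefore respects the
scalar product and the normalised trace of the introduction, and from now on
$\tr=\frac1D\Tr$.

The group $\U(N)^{m}$ consists of block diagonal matrices. We let $\Pi_{b}$ be
the projection on the $b$-th block and put $\tr_{b}P=\frac1N\Tr(\Pi_{b}P)$, so
that $\tr=\frac1m\sum_{b}\tr_{b}$.

Let $(X_{a})$ be an orthonormal basis of the Lie algebra of $G$, and let
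$(B_{s})_{s\geq0}$ be the Brownian motion on $G$. For smooth $f$, the heat
equation reads
\begin{equation}\label{heat}
\frac{d}{ds}\E f(B_{s})
=\frac12\sum_{a}\E\,\frac{d^{2}}{dr^{2}}\Big|_{0}f(B_{s}e^{rX_{a}})
=\frac12\sum_{a}\E\,\frac{d^{2}}{dr^{2}}\Big|_{0}f(e^{rX_{a}}B_{s}).
\end{equation}
The two expressions agree because conjugation by an element of $G$ sends one
orthonormal basis to another.

\subsection{Casimir elements}
For a complex $D\times D$ matrix $P$, put $C_{G}(P)=\sum_{a}X_{a}PX_{a}$. The
following formulas are classical.

\begin{lemma}\label{casimir}
One has $C_{\U(D)}(P)=-\tr(P)I$ and
$C_{\U(N)^{m}}(P)=-\sum_{b}\tr_{b}(P)\Pi_{b}$. If $G$ is $\SO(N)$ or $\Sp(N)$,
with the convention $J=I$ in the first case, then
\[C_{G}(P)=-\tr(P)I+\tfrac1D\,\tp{(PJ)}J^{-1}.\]
\end{lemma}

\begin{proof}
An orthonormal basis $(X_{a})$ of $\u(D)$ is also an orthonormal basis of
$M_{D}(\C)$ for the Hermitian product $D\Tr(X^{*}Y)$. As $X_{a}^{*}=-X_{a}$,
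this gives
$\sum_{a}(X_{a})_{ij}(X_{a})_{kl}=-\frac1D\delta_{il}\delta_{jk}$. Hence
\[\sum_{a}X_{a}PX_{a}=-\tr(P)I\qquad\text{and}\qquad
\sum_{a}X_{a}P\,\tp{X_{a}}=-\tfrac1D\,\tp{P}.\]
This proves the first formula and, block by block, the second.

The Lie algebra of $\SO(N)$ or $\Sp(N)$ is the fixed space of the isometric
involution $\theta X=-J\,\tp{X}J^{-1}$ of $\u(D)$. Choose the $X_{a}$ to be
eigenvectors of $\theta$. Since $c_{G}=D/2$, the fixed ones, multiplied by
$\sqrt2$, form an orthonormal basis for $G$. Thus
$C_{G}(P)=\sum_{a}X_{a}P(X_{a}+\theta X_{a})$, and the two identities above
give the result.
\end{proof}

\subsection{Words}\label{sec:deriv}
Let $w$ be a word, not necessarily reduced, in the letters
$x_{1}^{\pm1},\ldots,x_{q}^{\pm1}$. Let $\n_{k}(w)$ be the total number of
occurrences of $x_{k}$ and $x_{k}^{-1}$ in $w$. Following \cite{Levy}, we call
\[\A_{t}(w)=\sum_{k=1}^{q}t_{k}\,\n_{k}(w)^{2}\]
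the \emph{Amperean area} of $w$ relative to $t=(t_{1},\ldots,t_{q})\in\R_{+}^{q}$.

Take $U,U'\in\U(D)^{q}$, $X\in\u(D)$ and an index $k$. Let $e_{k}^{rX}$ be the
$q$-tuple with $e^{rX}$ in position $k$ and $I$ elsewhere. Multiplying tuples
componentwise, and writing $n=\n_{k}(w)$, we have
\[w(Ue_{k}^{rX}U')=W_{0}\,e^{\epsilon_{1}rX}\,W_{1}\cdots W_{n-1}\,
e^{\epsilon_{n}rX}\,W_{n}.\]
Here $\epsilon_{i}=\pm1$ is the exponent of the $i$-th occurrence of $x_{k}$.
The unitary matrices $W_{0},\ldots,W_{n}$ are the values at $(U,U')$ of
consecutive pieces of the word $w(x_{1}x_{1}',\ldots,x_{q}x_{q}')$. By the
Leibniz rule, for every matrix $M$,
\begin{equation}\label{first}
\frac{d}{dr}\Big|_{0}\Tr\big(Mw(Ue_{k}^{rX}U')\big)=\Tr(XR),\qquad
R=\sum_{i=1}^{n}\epsilon_{i}\,W_{i}\cdots W_{n}MW_{0}\cdots W_{i-1}.
\end{equation}
The matrix $R$ does not depend on $X$, and $\|R\|\leq n\|M\|$ for the norm
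$\|M\|^{2}=\Tr(M^{*}M)$. Similarly,
\begin{equation}\label{second}
\frac{d^{2}}{dr^{2}}\Big|_{0}\tr w(Ue_{k}^{rX}U')
=\sum_{i,j=1}^{n}\epsilon_{i}\epsilon_{j}\tr(XP_{ij}XQ_{ij}),
\end{equation}
where, for $i\leq j$, we put $P_{ij}=P_{ji}=W_{i}\cdots W_{j-1}$ and
$Q_{ij}=Q_{ji}=W_{j}\cdots W_{n}W_{0}\cdots W_{i-1}$. An empty product equals
$I$.

\section{Convergence of words of independent Brownian motions}\label{sec:words}

We state the result of this part, prove a variance bound and an interpolation
inequality, and deduce the result from them. The limit is identified last.

Given independent Brownian motions $B_{1},\ldots,B_{q}$, we write
$V_{t}=(B_{1,t_{1}},\ldots,B_{q,t_{q}})$. For a complex random variable,
$\Var(Z)=\E|Z-\E Z|^{2}$.

\subsection{Speed of convergence (statement)}

\begin{theorem}\label{words}
Let $w$ be a word, let $t\in\R_{+}^{q}$, and put $\A=\A_{t}(w)$. There is a real
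number $\tau_{t}(w)$ such that, for all $\K$ and all $N\geq1$, independent
Brownian motions on $\U(N,\K)$ satisfy
\[\Var\big(\tr w(V_{t})\big)\leq\frac{2\A}{\beta N^{2}}
\qquad\text{and}\qquad
\big|\E\tr w(V_{t})-\tau_{t}(w)\big|\leq\frac{2\A}{N}.\]
When $\K=\C$, the last quantity is also at most $\A^{2}/2N^{2}$.
\end{theorem}

\subsection{The variance}
We use the standard semigroup proof of the Poincar\'e inequality. For one
unitary Brownian motion, compare \cite{LM}.

\begin{proposition}\label{variance}
Let $B_{1},\ldots,B_{q}$ be independent Brownian motions on matrix groups
$G_{1},\ldots,G_{q}\subset\U(D)$, with $c_{G_{k}}\geq c>0$ for all $k$. For
every matrix $M$,
\[\Var\big(\Tr(Mw(V_{t}))\big)\leq\frac{\|M\|^{2}}{c}\,\A_{t}(w).\]
\end{proposition}

\begin{proof}
Let $(X_{k,a})_{a}$ be an orthonormal basis for $G_{k}$. For a function $f$ on
$\U(D)^{q}$, put
$\partial_{k,a}f(U)=\frac{d}{dr}\big|_{0}f(Ue_{k}^{rX_{k,a}})$, and let
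$L=\frac12\sum_{k,a}t_{k}\partial_{k,a}^{2}$. For $s\in[0,1]$, define
\[f_{s}(U)=\E\Tr\big(Mw(UV_{(1-s)t})\big).\]
By \eqref{heat}, $\partial_{s}f_{s}=-Lf_{s}$ and
\[\frac{d}{ds}\E|f_{s}(V_{st})|^{2}
=\E\big[\big(L|f_{s}|^{2}-2\Re(\bar f_{s}Lf_{s})\big)(V_{st})\big]
=\sum_{k}t_{k}\,\E\sum_{a}|\partial_{k,a}f_{s}(V_{st})|^{2}.\]
The variance is the integral of this expression over $[0,1]$.

By \eqref{first}, $\partial_{k,a}f_{s}(U)=\Tr(X_{k,a}\,\E R)$, where
$\|\E R\|\leq\n_{k}(w)\|M\|$. The matrices $\sqrt{c_{G_{k}}}X_{k,a}$ are
anti-Hermitian and orthonormal for $\Tr(X^{*}Y)$. Bessel's inequality therefore
bounds the sum over $a$ by $\n_{k}(w)^{2}\|M\|^{2}/c$.
\end{proof}

\subsection{Interpolation between two groups}

\begin{proposition}\label{interpolation}
Let $G,G'\subset\U(D)$ be matrix groups. Let $V$ and $V'$ be formed from $q$
Brownian motions on $G$ and $q$ Brownian motions on $G'$, all independent. Then
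\[\big|\E\tr w(V_{t})-\E\tr w(V'_{t})\big|\leq\frac{\A_{t}(w)}{2}\,
\sup\big|\E\tr\big((C_{G}(P)-C_{G'}(P))\,Q\big)\big|.\]
The supremum is over $s\in[0,1]$ and over all words $P,Q$ in the $2q$ matrices
$(V_{st},V'_{(1-s)t})$ whose Amperean areas relative to $(st,(1-s)t)$ are at
most $\A_{t}(w)$.
\end{proposition}

\begin{proof}
Put $\varphi(s)=\E\tr w(V_{st}V'_{(1-s)t})$. We must bound
$|\varphi(1)-\varphi(0)|$. Apply the first form of \eqref{heat} to the
components of $V$ and the second form to those of $V'$. In both cases the
exponential is inserted between $V_{st}$ and $V'_{(1-s)t}$, so that
\eqref{second} yields
\[\varphi'(s)=\frac12\sum_{k=1}^{q}t_{k}\sum_{i,j=1}^{\n_{k}(w)}
\epsilon_{i}\epsilon_{j}\,
\E\tr\big((C_{G}(P_{ij})-C_{G'}(P_{ij}))\,Q_{ij}\big).\]
The signs and the matrices $P_{ij},Q_{ij}$ depend on $k$. Each of these
matrices is a word which contains each of the letters $x_{p}$ and $x'_{p}$ at
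most $\n_{p}(w)$ times, inverses included. Its Amperean area is thus at most
$\sum_{p}(st_{p}+(1-s)t_{p})\n_{p}(w)^{2}=\A_{t}(w)$.
\end{proof}

\subsection{Speed of convergence (proof)}

\begin{proof}[Proof of Theorem \ref{words}]
The bound on the variance is Proposition \ref{variance} with $M=I/D$ and
$c=c_{G}$, because $Dc_{G}=\beta N^{2}/2$ in all three cases. Let
$\tau_{N}^{\K}$ denote $\E\tr w(V_{t})$ for the group $\U(N,\K)$.

\emph{Changing the size.} Apply Proposition \ref{interpolation} to $G=\U(mN)$
and $G'=\U(N)^{m}$. The blocks of a Brownian motion on $G'$ are independent
Brownian motions on $\U(N)$, so the two expectations being compared are
$\tau_{mN}^{\C}$ and $\tau_{N}^{\C}$. By Lemma \ref{casimir},
\begin{align}
\tr\big((C_{G}(P)-C_{G'}(P))\,Q\big)
&=\frac1m\sum_{b}\tr_{b}P\,\tr_{b}Q-\tr P\,\tr Q\notag\\
&=\frac1m\sum_{b}(\tr_{b}P-\tr P)(\tr_{b}Q-\tr Q).\label{cov}
\end{align}
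The law of $(V,V')$ is invariant under conjugation by the matrices which
permute the blocks. Hence $\E\tr_{b}P$ is a number $z$ independent of $b$. The
mean $\tr P$ of the numbers $\tr_{b}P$ minimises their mean square deviation,
so
\[\E\,\frac1m\sum_{b}|\tr_{b}P-\tr P|^{2}
\leq\E\,\frac1m\sum_{b}|\tr_{b}P-z|^{2}
=\frac1m\sum_{b}\Var(\tr_{b}P)\leq\frac{\A}{N^{2}}.\]
The last step is Proposition \ref{variance} for $2q$ Brownian motions, with
$M=\Pi_{b}/N$ and $c=N$. The same bound holds for $Q$. By the Cauchy-Schwarz
inequality, the expectation of \eqref{cov} has modulus at most $\A/N^{2}$, and
\begin{equation}\label{size}
|\tau_{mN}^{\C}-\tau_{N}^{\C}|\leq\frac{\A^{2}}{2N^{2}}
\qquad\text{for all }m,N\geq1.
\end{equation}
Comparing $\tau_{N}^{\C}$ and $\tau_{N'}^{\C}$ with $\tau_{NN'}^{\C}$, we see
that $(\tau_{N}^{\C})_{N\geq1}$ is a Cauchy sequence. Let $\tau_{t}(w)$ be its
limit. Letting $m\to\infty$ in \eqref{size} gives the last assertion of the
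theorem.

\emph{Changing the field.} Now let $G$ be $\SO(N)$ or $\Sp(N)$, and
$G'=\U(D)$. As $P$, $Q$ and $J$ are unitary, Lemma \ref{casimir} shows that
$(C_{G}(P)-C_{G'}(P))Q$ is $\frac1D$ times a unitary matrix. Proposition
\ref{interpolation} gives $|\tau_{N}^{\K}-\tau_{D}^{\C}|\leq\A/2D$. For every
$\K$, we conclude that
\[|\tau_{N}^{\K}-\tau_{t}(w)|\leq\frac{\A}{2N}+\frac{\A^{2}}{2N^{2}}.\]
If $\A\leq N$, this is at most $\A/N$. Otherwise, the trivial bound $2$ is less
than $2\A/N$. Finally, $\tau_{t}(w)$ is real because each $\tau_{N}^{\R}$ is.
\end{proof}

\subsection{Free limits}
Extended by linearity, $\tau_{t}$ is a limit of tracial states on the algebra
of the free group on $x_{1},\ldots,x_{q}$, hence a tracial state. To identify
it, we may work with $\U(N)$ alone, for which the arguments are well known. The
moments were found in \cite{Biane,Rains}. The derivation of freeness from a
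Schwinger-Dyson equation goes back to Voiculescu \cite{Voiculescu}; see also
\cite[Thm.~5.4.10]{AGZ}.

\begin{proposition}\label{free}
Under $\tau_{t}$, the elements $x_{1},\ldots,x_{q}$ are free, and
$\tau_{t}(x_{k}^{\pm n})=\mu_{n}(t_{k})$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Write $\tau=\tau_{t}$. We use two facts: $\sum_{a}\tr(X_{a}PX_{a}Q)=-\tr P\tr Q$
by Lemma \ref{casimir}, and
$\E[\tr y(V_{t})\tr y'(V_{t})]\to\tau(y)\tau(y')$ for all $y,y'$ in the group
algebra, by Theorem \ref{words}.

\emph{Freeness.} For $i=1,\ldots,p$, let $y_{i}$ be a Laurent polynomial in
$x_{k_{i}}$ with $\tau(y_{i})=0$, and assume that $k_{i}\neq k_{i+1}$ for
$i<p$. We show that $\tau(y_{1}\cdots y_{p})=0$ by induction on $p$, the case
$p=1$ being clear.

If $p\geq2$ and $k_{p}=k_{1}$, then $p\geq3$. By traciality the quantity equals
$\tau((y_{p}y_{1})y_{2}\cdots y_{p-1})$. Writing $y_{p}y_{1}$ as the sum of a
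centred element and a scalar, we see that it vanishes by induction.

Assume that $k_{p}\neq k_{1}$, and put $Y_{i}=y_{i}(V_{t})$. Conjugating
$B_{k_{1}}$ by $e^{rX_{a}}$ does not change the law of $V_{t}$, hence does not
change $\E\tr(X_{a}Y_{1}\cdots Y_{p})$. Differentiating at $r=0$ gives
\[\sum_{i:\,k_{i}=k_{1}}\E\tr\big(X_{a}Y_{1}\cdots Y_{i-1}
(X_{a}Y_{i}-Y_{i}X_{a})Y_{i+1}\cdots Y_{p}\big)=0.\]
Summing over $a$ and letting $N\to\infty$, we find
\[\sum_{i:\,k_{i}=k_{1}}\big(\tau(y_{1}\cdots y_{i-1})\tau(y_{i}\cdots y_{p})
-\tau(y_{1}\cdots y_{i})\tau(y_{i+1}\cdots y_{p})\big)=0.\]
The index $i=p$ does not occur. By induction, every product in this sum
vanishes except the first one for $i=1$, which is $\tau(y_{1}\cdots y_{p})$.

\emph{Moments.} Let $m_{n}(s)=\lim_{N}\E\tr(B_{s}^{n})$. By \eqref{heat} and
\eqref{second},
\[\frac{d}{ds}\E\tr(B_{s}^{n})=-\frac12\sum_{i,j=1}^{n}
\E\big[\tr(B_{s}^{|i-j|})\tr(B_{s}^{n-|i-j|})\big].\]
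Integrate in $s$ and pass to the limit by dominated convergence. The functions
$L_{n}(s)=e^{ns/2}m_{n}(s)$ then satisfy
\begin{equation}\label{rec}
L_{n}(0)=1,\qquad L_{n}'=-\frac n2\sum_{d=1}^{n-1}L_{d}L_{n-d},
\end{equation}
and this determines them recursively. Let $g(s,z)$ be the formal power series
in $z$ defined by $g=z(1+g)e^{-sg}$. Then $g(0,z)=z/(1-z)$, and logarithmic
differentiation gives $\partial_{s}g=-zg\,\partial_{z}g$. So the coefficients
of $g$ solve \eqref{rec}. By Lagrange's inversion formula, $nL_{n}(s)$ is the
coefficient of $u^{n-1}$ in $(1+u)^{n}e^{-nsu}$, which is to say that
$m_{n}=\mu_{n}$. Negative moments follow by complex conjugation.
\end{proof}

\part{The master field on the plane}

\section{Loops in a graph}\label{sec:graphs}

In this section we write the holonomy of a polygonal loop as a word in
independent Brownian motions, with an Amperean area controlled by the length of
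the loop. The two lemmas are known (see \cite[Sec.~2.4]{LevySMF} and
\cite{Levy}), and we include their proofs.

\subsection{Lasso bases}
Let $\G$ be a graph and $\T$ a spanning tree of $\G$. For an oriented edge $e$
outside $\T$, let $\gamma_{e}$ be the loop which goes from $0$ to $e$ inside
$\T$, traverses $e$, and returns to $0$ inside $\T$. With one orientation
chosen for each edge, these loops form a basis of $\RL_{0}(\G)$. Any loop is
equal in this group to the product of the $\gamma_{e}$ along the edges outside
$\T$ which it traverses.

\begin{lemma}\label{law}
If $(\lambda_{F})$ is a lasso basis of a graph, then the $H_{\lambda_{F}}$ are
independent, and $H_{\lambda_{F}}$ has the law of the Brownian motion at time
$|F|$.
\end{lemma}

\begin{proof}
Give the edge variables the product of the Haar measures. Conditioning on the
edges of $\T$, we see that the $H_{\gamma_{e}}$ are independent and Haar
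distributed. By Nielsen's theorem \cite[Sec.~I.4]{LS}, one passes from any
basis of a free group of finite rank to any other by finitely many moves:
permuting the elements, inverting one, or multiplying one by another. These
moves preserve the product of the Haar measures, so the $H_{\lambda_{F}}$ are
independent and Haar distributed as well. By the invariance properties of
$p_{s}$, the density in ${\rm YM}_{3}$ equals
$\prod_{F}p_{|F|}(H_{\lambda_{F}})$, and the result follows.
\end{proof}

Consider now a spanning tree of the dual graph, rooted at the unbounded face
$F_{\infty}$. The \emph{branch} of a face is the path in this tree from that
face to the root.

\begin{lemma}\label{basis}
There is a lasso basis $(\lambda_{F})$ in which every loop $l$ of $\G$ based at
$0$ can be written as a word with the following property. The number of
occurrences of $\lambda_{F}^{\pm1}$ is the number of times that $l$ traverses,
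in either direction, an edge crossed by the branch of $F$.
\end{lemma}

\begin{proof}
By planar duality, the edges not crossed by the dual tree form a spanning tree
$\T$ of $\G$. For a bounded face $F$, let $e_{F}$ be the first edge crossed by
its branch, oriented with $F$ on its left, and put
$\gamma_{F}=\gamma_{e_{F}}$. Let $\lambda_{F}$ be the lasso which reaches
$e_{F}$ inside $\T$ and runs along $\partial F$, starting with $e_{F}$. The
edges outside $\T$ which $\partial F$ traverses are
$e_{F},e_{F_{1}}^{-1},\ldots,e_{F_{p}}^{-1}$, where $F_{1},\ldots,F_{p}$ are
the children of $F$ in some order. Thus
\[\lambda_{F}=\gamma_{F}\gamma_{F_{1}}^{-1}\cdots\gamma_{F_{p}}^{-1},
\qquad\text{that is,}\qquad
\gamma_{F}=\lambda_{F}\gamma_{F_{p}}\cdots\gamma_{F_{1}}.\]
Replacing the $\gamma_{F}$ by the $\lambda_{F}$ one at a time, parents before
children, we keep a basis at every step. By induction from the leaves,
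$\gamma_{F}$ is a product in which the lasso of $F$ and that of each of its
descendants appear once, and no other lasso appears. It remains to substitute
these products in the expression of $l$ in the basis $(\gamma_{F})$.
\end{proof}

\subsection{Amperean area and length}

\begin{proposition}\label{area}
Every polygonal loop $l\in\Loop_{0}$ can be written as a word $w$ in a lasso
basis of some graph, in such a way that
\[\A_{t}(w)\leq\tfrac18\,\ell(l)^{2},\]
where $t$ is the vector of the areas of the bounded faces.
\end{proposition}

\begin{proof}
Let $\G$ be the graph drawn by $l$. Its vertices are the origin, the corners of
$l$, and the isolated intersection points of two sides. Give each edge, and the
dual edge which crosses it, a weight equal to the number of times $l$ traverses
it in either direction. Let $d(F)$ be the resulting distance from $F$ to
$F_{\infty}$ in the dual graph. For each bounded face, choose the first step of
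a shortest path to $F_{\infty}$. The weights being positive, these steps form a
spanning tree whose branches are shortest paths. Lemma \ref{basis} then gives a
word with $\A_{t}(w)=\sum_{F}|F|\,d(F)^{2}$.

Let $\nu_{1}(x)$ be the number of times $l$ crosses the vertical line with
abscissa $x$, and $\nu_{2}(y)$ the number of times it crosses the horizontal
line with ordinate $y$. Consider a point $(x,y)$ of a bounded face $F$, such
that these two lines avoid the vertices. The two vertical half-lines issued
from this point trace dual paths from $F$ to $F_{\infty}$, whose weights add up
to $\nu_{1}(x)$. Hence $2d(F)\leq\nu_{1}(x)$, and likewise
$2d(F)\leq\nu_{2}(y)$. Multiplying and integrating, we obtain
\[\A_{t}(w)\leq\frac14\int\nu_{1}\int\nu_{2}
\leq\frac1{16}\Big(\int\nu_{1}+\int\nu_{2}\Big)^{2}.\]
A side of $l$ with increment $(u,v)$ contributes
$|u|+|v|\leq\sqrt2\sqrt{u^{2}+v^{2}}$ to the last sum, which is therefore at
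most $\sqrt2\,\ell(l)$.
\end{proof}

\section{The master field}\label{sec:mf}

We now prove the convergence of all Wilson loops, check that the limit is a
function on the group of rectifiable loops, and conclude with the main theorem.

\subsection{The distribution of the master field}
Put $\Phi_{N}^{\K}(l)=\E\tr(H_{N,l}^{\K})$. By ${\rm YM}_{2}$ and bounded
convergence, this expectation and the variance of $\tr(H_{N,l}^{\K})$ are
continuous functions of $l$. The origin plays no special role, and the next
result holds with any other base point.

\begin{theorem}\label{loops}
There is a continuous function $\Phi:\Loop_{0}\to[-1,1]$ such that, for all
$\K$, all $N\geq1$ and all $l\in\Loop_{0}$,
\[|\Phi_{N}^{\K}(l)-\Phi(l)|\leq\frac{\ell(l)^{2}}{4N},\qquad
|\Phi_{N}^{\C}(l)-\Phi(l)|\leq\frac{\ell(l)^{4}}{128N^{2}},\qquad
\Var\big(\tr H_{N,l}^{\K}\big)\leq\frac{\ell(l)^{2}}{4\beta N^{2}}.\]
In particular, $\sum_{N}\P\big(|\tr H_{N,l}^{\K}-\Phi(l)|>\epsilon\big)$ is
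finite for all $\epsilon>0$, and $\tr H_{N,l}^{\K}$ converges to $\Phi(l)$ in
probability.
\end{theorem}

\begin{proof}
Suppose first that $l$ is polygonal, and take $w$ and $t$ from Proposition
\ref{area}. They depend neither on $N$ nor on $\K$. Let $w'$ be $w$ read
backwards, which has the same Amperean area. By ${\rm YM}_{1}$ and Lemma
\ref{law}, $H_{l}$ has the law of $w'(V_{t})$. Theorem \ref{words} gives the
three inequalities, with $\Phi(l)=\tau_{t}(w')$. They imply
\begin{gather*}
|\Phi_{N}^{\K}(l)-\Phi_{N'}^{\K'}(l)|\leq\frac{\ell(l)^{2}}{4}
\Big(\frac1N+\frac1{N'}\Big),\\
|\Phi_{N}^{\C}(l)-\Phi_{N'}^{\C}(l)|\leq\frac{\ell(l)^{4}}{128}
\Big(\frac1{N^{2}}+\frac1{N'^{2}}\Big).
\end{gather*}
In these two inequalities, and in the bound on the variance, both sides are
continuous in $l$. Polygonal loops being dense, all three hold for every
$l\in\Loop_{0}$. The sequences $(\Phi_{N}^{\K}(l))_{N\geq1}$ thus have a common
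limit $\Phi(l)$, and letting $N'\to\infty$ gives the stated bounds.

The limit belongs to $[-1,1]$, as $\Phi_{N}^{\R}(l)$ does. It is continuous
because the convergence is uniform on sets of loops of bounded length, and a
convergent sequence of loops is such a set. Finally,
$\E|\tr H_{N,l}^{\K}-\Phi(l)|^{2}=O(N^{-2})$, and Chebyshev's inequality gives
the last assertion.
\end{proof}

\subsection{The group of rectifiable loops}\label{sec:tree}
A loop $l:[0,1]\to\R^{2}$ is \emph{tree-like} if there is a continuous function
$\eta\geq0$ of bounded variation, with $\eta(0)=\eta(1)=0$, such that
\[|l(s)-l(s')|\leq\eta(s)+\eta(s')-2\min_{[s,s']}\eta
\qquad\text{for all }s\leq s'.\]
The right-hand side is a pseudo-distance on $[0,1]$, and the quotient metric
space is a real tree $\mathcal T$ \cite[Thm.~2.1]{DLG}. Hence
$l=\psi\circ\pi$, where $\pi$ is a continuous loop in $\mathcal T$ and
$\psi:\mathcal T\to\R^{2}$.

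Hambly and Lyons \cite{HL} proved that the relation ``$l_{1}l_{2}^{-1}$ is
tree-like'' is an equivalence relation on $\Loop_{0}$, whose classes form a
group under concatenation. This is the group $\RL_{0}(\R^{2})$ of reduced
loops. Erasing a backtrack does not change the class of a loop. We need their
theorem only to speak of this group. As in \cite{Levy}, the next lemma is
proved by polygonal approximation.

\begin{lemma}\label{tree}
If $l$ is tree-like, then $H_{l}=I$ almost surely.
\end{lemma}

\begin{proof}
Write $l=\psi\circ\pi$ as above and choose a subdivision
$0=s_{0}<\ldots<s_{p}=1$. The arcs joining the points $\pi(s_{i})$ form a
finite tree, whose vertices we take to be these points and the branch points.
Each vertex interior to the arc from $\pi(s_{i-1})$ to $\pi(s_{i})$ separates,
in $\mathcal T$, the earlier vertices of this arc from the later ones. So $\pi$
visits all these vertices during $[s_{i-1},s_{i}]$, and the first visits occur
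in order. Add the times of these first visits to the subdivision.

The values of $\pi$ on the refined subdivision form a closed walk in the finite
tree, each step of which stays put or follows one edge. The corresponding
polygon inscribed in $l$ is obtained from this walk by replacing each step from
$u$ to $v$ by the segment from $\psi(u)$ to $\psi(v)$. A closed walk in a tree
erases to nothing, so this polygon has holonomy $I$ by ${\rm YM}_{1}$. Letting
the mesh tend to $0$, we conclude by ${\rm YM}_{2}$.
\end{proof}

\subsection{The master field as a free process}
By Lemma \ref{tree} and ${\rm YM}_{1}$, each $\Phi_{N}^{\K}$ is a function on
$\RL_{0}(\R^{2})$, and its linear extension is a tracial state on the algebra
$\C[\RL_{0}(\R^{2})^{op}]$ of the opposite group. The same is then true of the
pointwise limit $\Phi$.

\begin{definition}
For $l\in\Loop_{0}$, let $h_{l}$ be the class of $l$, seen as a unitary element
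of the non-commutative probability space $(\C[\RL_{0}(\R^{2})^{op}],\Phi)$. The
family $(h_{l})_{l\in\Loop_{0}}$ is the \emph{master field}.
\end{definition}

\begin{theorem}[L\'evy]\label{main}
Let $\K$ be $\R$, $\C$ or $\H$.

1. Under the state $\E\otimes\tr$, the family $(H_{N,l}^{\K})_{l\in\Loop_{0}}$
converges in non-commutative distribution to the master field as $N\to\infty$.

2. The master field satisfies ${\rm MF}_{1}$, ${\rm MF}_{2}$ and
${\rm MF}_{3}$. Moreover, if $l_{n}\to l$, then for every word $w$ and all
loops $l'_{1},\ldots,l'_{q}$,
\[\Phi\big(w(h_{l_{n}},h_{l'_{1}},\ldots,h_{l'_{q}})\big)\longrightarrow
\Phi\big(w(h_{l},h_{l'_{1}},\ldots,h_{l'_{q}})\big).\]

3. Every family of unitaries which satisfies ${\rm MF}_{1}$, ${\rm MF}_{2}$ and
${\rm MF}_{3}$ has the distribution of the master field.

4. The function $\Phi$ on $\Loop_{0}$ is continuous in $1$-variation, takes its
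values in $[-1,1]$, and satisfies $\Phi(l^{-1})=\Phi(l)$.
\end{theorem}

\begin{proof}
1. A product of the $H_{l}$ and their adjoints is the holonomy of a single
loop, namely the concatenation of the corresponding loops and inverse loops in
the reverse order. The same holds for the $h_{l}$. The assertion is thus
contained in Theorem \ref{loops}.

2. Property ${\rm MF}_{1}$ holds by definition. For a lasso basis, the first
assertion and Lemma \ref{law} show that the joint distribution of the
$h_{\lambda_{F}}$ is $\tau_{t}$, with $t=(|F|)_{F}$. So ${\rm MF}_{3}$ is
Proposition \ref{free}. The convergence displayed in the statement follows from
the continuity of $\Phi$, of concatenation and of inversion. In particular,
\[\Phi\big((h_{l_{n}}-h_{l})(h_{l_{n}}-h_{l})^{*}\big)
=2-2\Phi(l^{-1}l_{n})\longrightarrow2-2\Phi(l^{-1}l)=0,\]
which is ${\rm MF}_{2}$.

3. Let $(h'_{l})$ be such a family, in $(\mathcal A,\tau)$. By ${\rm MF}_{1}$,
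it defines a homomorphism on $\RL_{0}(\R^{2})^{op}$, so it suffices to prove
that $\tau(h'_{l})=\Phi(l)$ for all $l$. A polygonal loop is a word in a lasso
basis, and the joint distribution of free elements is determined by their
individual distributions. For such a loop, the equality therefore follows from
${\rm MF}_{3}$. Both sides are continuous in $l$, the left one by
${\rm MF}_{2}$ and the Cauchy-Schwarz inequality, so the equality holds
everywhere.

4. This follows from Theorem \ref{loops} and from
$\Phi(l^{-1})=\overline{\Phi(l)}$.
\end{proof}

\end{document}
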